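# Benign approximations and the first-order theory of the Solovay degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merkle and Titov asked whether the non-speedable left-computable numbers are just the Martin-Löf random ones, that is, the members of the greatest Solovay degree. Hölzl and Janicki gave a negative answer by means of a nearly computable number. We study what the Solovay order does express about approximations. First, we determine which non-random degrees are the top of a non-trivial interval that is a lattice. It follows that near computability is first-order definable: a left-computable number is nearly computable if and only if no non-trivial interval below it is a lattice. Second, we show that the two-quantifier theory of the Solovay degrees is decidable in the language of upper semilattices with least and greatest element. The full theory is known to be undecidable.

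## 1. Introduction

An *approximation* of a real number $x$ is a computable non-decreasing sequence $(x_n)_n$ of rationals with limit $x$. The differences $d_n:=x_{n+1}-x_n$ are its *steps*. Numbers that have an approximation are called *left-computable*. Two ways of classifying them look at the sizes of the steps. The first compares a step with the distance that remains to be covered.

**Definition 1** (Merkle, Titov [16]; Hölzl, Janicki, Merkle, Stephan [12]). A left-computable number $x$ is *speedable* if it has a strictly increasing approximation with $\limsup_n d_n/(x-x_n)>0$. It is *superspeedable* if the value $1$ can be attained.

The second asks how fast the steps vanish. We use a characterization from [9] as the definition.

**Definition 2** (Hertling, Janicki [9]). A left-computable number is *nearly computable* if the steps of each of its approximations converge to $0$ with a computable modulus of convergence.

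Non-computable numbers of this kind go back to the work of Downey and LaForte [7] on presentations of left-computable numbers; see also [9, 10, 17].

The standard way of comparing left-computable numbers is Solovay reducibility, which we use in the form given in [6].

**Definition 3.** For left-computable $x$ and $y$, write $x\le_S y$ if $cy-x$ is left-computable for some integer $c\ge1$. Let $\mathcal S$ be the induced partial order of *Solovay degrees*.

The greatest element of $\mathcal S$ consists of the Martin-Löf random left-computable numbers [2, 14]. These are not speedable, and Merkle and Titov [16] asked whether all other left-computable numbers are. This would have identified a property of approximations with a position in $\mathcal S$. Hölzl and Janicki [11] refuted it by constructing a nearly computable number that is not speedable.

Two broader questions remain. Which properties of approximations can be read off from $\mathcal S$? And how much of the structure of $\mathcal S$ can be determined? Downey, Hirschfeldt and Nies [6] established its basic algebraic properties, and Downey, Hirschfeldt and LaForte [5] showed that its theory is undecidable. We prove one main result on each question.

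- A left-computable number is nearly computable if and only if no interval $[\mathbf y,\mathbf z]$ with $\mathbf y<\mathbf z$ below its degree is a lattice (Theorem 19).
- The $\forall\exists$-theory of $(\mathcal S,\le,\vee,0,1)$ is decidable (Theorem 28).

The first result comes from an exact description of the non-random tops of lattice intervals (Theorem 13), which also shows that such tops are superspeedable. We do not obtain a definition of speedability itself.

The closest earlier work concerns other degree structures. For the c.e. weak truth-table degrees, Fischer [8] showed that some initial segments are lattices and others are not. Ladner and Sasso [15] studied anti-cupping there, and Ambos-Spies, Fejer, Lempp and Lerman [1] decided the two-quantifier theory of that partial order. Jockusch and Slaman [13] decided the two-quantifier theory of the upper semilattice of all Turing degrees. Definitions of dynamic properties by lattice-theoretic ones in the c.e. Turing degrees are due to Downey, Greenberg and Weber [3]. Our budgets in Section 3 adapt the idea behind the splitting theorem of [6], and the scheduling of jumps in Section 5 is related to the constructions in [7, 11].

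The article is organized as follows. After the preliminaries, Section 3 develops a tool for sharing the steps of an approximation among requirements. Section 4 treats lattice intervals and near computability. Section 5 gives an embedding by an infinite injury construction, which Section 6 turns into the decision procedure.

## 2. Preliminaries

For general background see [4]. "Random" means Martin-Löf random. We do not distinguish notationally between a number and its Solovay degree.

Write $a\preceq b$ if $b-a$ is left-computable. This preorder is compatible with addition and with multiplication by positive rationals. It is not affected by adding a computable number to either side. If $a$ is left-computable, $b$ is computable and $a\preceq b$, then $a$ is computable.

**Fact 4** ([2, 6, 14]). $\mathcal S$ is a dense upper semilattice whose join is induced by addition. Its least element $0$ consists of the computable numbers and its greatest element $1$ of the random ones. The degree $1$ is not the join of two smaller degrees. Moreover, $\mathcal S$ is distributive: if $w\le a\vee b$, then $w=w_0\vee w_1$ for some $w_0\le a$ and $w_1\le b$.

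**Fact 5** (Stephan, Wu [17]; see [11]). A nearly computable left-computable number is not random.

We fix a uniformly computable list of non-decreasing sequences of rationals that contains an approximation of every left-computable number. The relation $\le_S$ is $\Sigma^0_3$ in indices of approximations.

For a sequence $(a_n)_n$ and an interval $I=[m,n)$ of natural numbers, let $a(I):=a_n-a_m$. A *grid* is a computable increasing function $s\colon\mathbb N\to\mathbb N$, and its *blocks* are the intervals $[s(k),s(k+1))$. A grid is *coarser* than $s$ if its range is contained in that of $s$. A computable sequence of non-negative rationals is *negligible* if its sum is a computable real number.

**Lemma 6.**

1. Let $(a_k)_k$ and $(b_k)_k$ be computable summable sequences of non-negative rationals, and let $(\varepsilon_k)_k$ be negligible. If $a_k\le b_k+\varepsilon_k$ for all $k$, then $\sum_k a_k\preceq\sum_k b_k$.
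2. Suppose finitely many relations $a\preceq b$ hold, and fix approximations of the numbers involved. Then every grid has a coarser grid whose blocks $I_k$ satisfy $a(I_k)\le b(I_k)+2^{-k}$ for each of the relations.

*Proof.* For (1), the series $\sum_k(b_k+\varepsilon_k-a_k)$ has computable non-negative terms. For (2), take an approximation $(p_n)_n$ of each $b-a$. Choose as the $k$-th grid point a sufficiently large point $n$ of the given grid at which all the numbers $|a_n+p_n-b_n|$ are below $2^{-k-1}$. ∎

By summation, the inequalities in (2) persist for every still coarser grid, with another negligible sequence in place of $(2^{-k})_k$.

## 3. Allocating steps

Several of our constructions have requirements that would certainly be met if they could use almost all of a given number $x$. We show that such requirements can always be combined when $x$ is not random.

**Definition 7.** An *allocation* is a computable family $\theta=(\theta_i(n))_{i,n}$ of non-negative rationals with $\theta_i(n)=0$ for $i>n$ and $\sum_i\theta_i(n)=1$ for all $n$. Given an approximation with steps $d_n$, we say that $i$ *prevails* if $((1-\theta_i(n))d_n)_n$ is negligible. We say that $i$ *retires* if $\theta_i(n)=0$ for almost all $n$.

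**Lemma 8.** Fix an approximation of a non-random number $x$. From an index of a uniformly c.e. sequence $(V_i)_i$ one can compute an allocation with the following properties.

1. If $V_i$ is finite, then $i$ retires.
2. If $i$ is least such that $V_i$ is infinite, then $i$ prevails.

*Proof.* Fix a random left-computable $z$ with an approximation in $[0,1]$. The *resets* of $i$ are the stage $i+1$ and all later stages at which a new element enters $V_i$.

At stage $n$ the amount $d_n$ is offered to $0$. An index $i<n$, whose latest reset is $r\le n$, passes on to $i+1$ as much of its offer as it can. The only restriction is that the total it passes on during stages $r,\dots,n$ is at most $2^{-r}(z_{n+1}-z_r)$. It keeps the rest. The index $n$ keeps all that it is offered. Let $\theta_i(n)$ be the fraction of $d_n$ kept by $i$; if $d_n=0$, put $\theta_n(n):=1$.

Suppose $i$ has a last reset $r$ but does not retire. Then the restriction is tight at infinitely many stages. So the total passed on by $i$ from stage $r$ onwards equals $2^{-r}(z-z_r)$. This total is $\preceq x$, whence $z\le_S x$. This is a contradiction, and (1) follows.

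If $i$ has infinitely many resets, then the total it passes on from a reset $r$ onwards is at most $2^{1-r}$. So the amounts it passes on are negligible. Together with (1) for the indices below $i$, this gives (2). ∎

**Corollary 9.** Fix an approximation of a non-random number, and let $R(\theta,j)$ be a predicate that is $\Sigma^0_3$ in $j$ and an index of $\theta$. There is an allocation $\theta$ for which one of the following holds.

1. $R(\theta,j)$ is false for all $j$, and all indices retire.
2. There are $j$ and $m$ such that $R(\theta,j)$ is true and $\langle j,m\rangle$ prevails.

*Proof.* For each index $a$, choose uniformly c.e. sets $V^a_{\langle j,m\rangle}$ such that $R(a,j)$ holds if and only if $V^a_{\langle j,m\rangle}$ is infinite for some $m$. Lemma 8 yields an allocation $\theta^a$, uniformly in $a$. By the recursion theorem, some $a$ is an index of $\theta^a$. ∎

In applications, $R(\theta,j)$ says that requirement $j$ fails. It then suffices to derive a contradiction from case (2).

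## 4. Lattice intervals

Speedability compares a step with all later steps. The property that matters for $\mathcal S$ compares a step with the steps made shortly before it.

**Definition 10.** A *horizon* is a computable, non-decreasing, unbounded function $h$ with $h(n)\le n$ for all $n$. The *echo* of an approximation $(x_n)_n$ under $h$ is
$$E_h:=\sum_n\min\{d_n,\;x_n-x_{h(n)}\}.$$
A left-computable number $x$ is *diffuse* if each of its approximations has an echo $E_h$ with $x\le_S E_h$.

Echoes are left-computable, and $h'\le h$ implies $E_h\preceq E_{h'}$.

Let $h_e(n)$ be the largest $m\le n$ such that $\varphi_e(0),\dots,\varphi_e(m-1)$ all converge within $n$ steps to values at most $n$. These functions are uniformly computable and non-decreasing. Every horizon $h$ satisfies $h_e\le h$ for some unbounded $h_e$: take $\varphi_e(m):=\min\{n: h(n)>m\}$.

For a finite non-empty interval $I$, let $\operatorname{bulk}(I):=x(I)-\max_{n\in I}d_n$.

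**Lemma 11.** If $h(n)\le\min I$ for all $n\in I$, then the terms of $E_h$ with index in $I$ sum to at least $\operatorname{bulk}(I)$.

*Proof.* Let $n_1<\dots<n_r$ be those $n\in I$ for which $d_n$ exceeds the sum of the earlier steps in $I$. For all other $n\in I$ the echo term equals $d_n$. The term at $n_l$ falls short of $d_{n_l}$ by at most $d_{n_l}-d_{n_{l-1}}$, where $d_{n_0}:=0$. The total shortfall is therefore at most $d_{n_r}$. ∎

In particular, for every grid with blocks $I_k$ there is an echo $E_h$ with $\sum_k\operatorname{bulk}(I_k)\preceq E_h$.

**Proposition 12.** A left-computable number that is nearly computable, or that is not superspeedable, is diffuse.

*Proof.* Fix an approximation of $x$. If $x$ is nearly computable, there is a grid such that all steps in its $k$-th block $I_k$ are at most $2^{-k}$. Then $x\preceq\sum_k\operatorname{bulk}(I_k)$, and Lemma 11 applies.

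Suppose $x$ is not superspeedable. Then $x$ is irrational. By deleting repetitions from the approximation, we see that there is a rational $\varepsilon\in(0,1)$ with $x-x_{n+1}>\varepsilon d_n$ for all $n$. Choose a grid $s$ with $s(0)=0$ and $x_{s(k+1)}-x_{n+1}\ge\varepsilon d_n$ for all $n<s(k)$.

We claim that its blocks satisfy $\operatorname{bulk}(I_k\cup I_{k+1})\ge\varepsilon\, x(I_k)/2$. This is clear if a largest step of $I_k\cup I_{k+1}$ lies in $I_{k+1}$. If it lies at $n\in I_k$, then the bulk is at least $\max\{\varepsilon d_n,\,x(I_k)-d_n\}$, which suffices.

Let $h(n):=s(\max\{k-1,0\})$ for $n\in I_k$. Lemma 11 gives $\varepsilon x/2\preceq2E_h$. ∎

**Theorem 13.** The following statements are equivalent for a non-random left-computable number $x$.

1. $x$ is diffuse.
2. For every $y<_S x$ there are left-computable $u,v$ with $u+v=x$ such that $u+y$ and $v+y$ have no infimum in $\mathcal S$.
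3. There is no $y<_S x$ such that the interval $[y,x]$ is a lattice.

An infimum within $[y,x]$ is an infimum in $\mathcal S$, so (2) implies (3). Lemmas 14 and 15 show that (3) implies (1), and Lemma 16 shows that (1) implies (2).

**Lemma 14.** If $y\le_S x$ and all echoes of some approximation of $x$ are $\le_S y$, then $[y,x]$ is a lattice.

*Proof.* Let $u,v\in[y,x]$. By Lemma 6 there are $c$ and a grid whose blocks $J_k$ satisfy $u(J_k),v(J_k)\le c\,x(J_k)+2^{-k}$. Put $t_k:=\min\{u(J_k),v(J_k)\}$ and $t:=\sum_k t_k$. Then $t+y$ is a lower bound of $u$ and $v$.

Let $w$ be any lower bound. There are $c'$ and a coarser grid whose blocks $I_l$ satisfy
$$w(I_l)\le c'\min\{u(I_l),v(I_l)\}+2^{-l}.$$
Let $J_{k(l)}\subseteq I_l$ contain a largest step of $x$ in $I_l$. The other blocks $J_k\subseteq I_l$ contribute at most $\operatorname{bulk}(I_l)$ to $x(I_l)$. Hence
$$\min\{u(I_l),v(I_l)\}\le t_{k(l)}+c\operatorname{bulk}(I_l)+\varepsilon_l$$
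with $(\varepsilon_l)_l$ negligible. Therefore $w\le_S t+\sum_l\operatorname{bulk}(I_l)\le_S t+y$. ∎

**Lemma 15.** If $x$ is neither random nor diffuse, then there is a $y<_S x$ that bounds all echoes of some approximation of $x$.

*Proof.* Fix an approximation none of whose echoes bounds $x$. For each $e$, apply Lemma 8 with $V_0$ the range of $h_e$ and all other sets empty. Let $\eta_e(n)$ be the resulting share of index $0$, and put
$$b_e(n):=\eta_e(n)\min\{d_n,\,x_n-x_{h_e(n)}\},\qquad B_e:=\sum_n b_e(n).$$
If $h_e$ is unbounded, then $B_e$ differs from $E_{h_e}$ by a computable number. Otherwise $B_e$ is rational. Thus every echo is bounded by some $B_e$. Also, every finite sum of the $B_e$ is bounded by a single echo, since a finite minimum of horizons is a horizon.

For an allocation $\theta$ let $\lambda_e(n):=\sum_{i>e}\theta_i(n)$ and
$$y:=\sum_n\sum_{e<n}2^{-e}\lambda_e(n)\,b_e(n).$$
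Then $y\preceq2x$. Choose $\theta$ by Corollary 9 for the predicate "$x\le_S y$".

Suppose that this predicate holds and some $i$ prevails. For $e\ge i$ we have $\lambda_e(n)\le1-\theta_i(n)$, so the terms with $e\ge i$ have a computable sum. Hence $x\le_S y\le_S B_0+\dots+B_{i-1}$, contrary to the choice of the approximation.

So $x\not\le_S y$ and all indices retire. For each $e$ we then have $\lambda_e(n)=1$ for almost all $n$, and therefore $B_e\le_S y$. ∎

For the remaining implication, consider a candidate $w$ for the infimum. Its reductions to $u+y$ and $v+y$ divide time into windows. If in every window only one of $u$ and $v$ moves, then $w$ can only move together with $y$. We let $u$ and $v$ take turns in such a way that they have a large common part anyway. Diffuseness guarantees that this is possible.

**Lemma 16.** If $x$ is diffuse and not random, then statement (2) of Theorem 13 holds.

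*Proof.* Let $y<_S x$, and fix approximations of both numbers. We first describe how an arbitrary allocation $\theta$ determines $u$ and $v$.

A *candidate* $e$ consists of an integer $c\ge1$ and three sequences $(w_n)_n$, $(p_n)_n$, $(q_n)_n$ from our list. We regard each index as $i=\langle\langle e,k\rangle,m\rangle$, where $e$ is a candidate and $k$ refers to $h_k$. At each stage, every index has one of the *colours* $u$ and $v$. Starting from $u_0:=x_0$ and $v_0:=0$, stage $n$ adds $\theta_i(n)d_n$ to $u$ or to $v$ according to the colour of $i$. Thus $u+v=x$.

*Windows.* For a candidate $e$ let $s_0:=0$, and let $s_{j+1}$ be the least $n>s_j$ with
$$|w_n+p_n-c(u_n+y_n)|<2^{-j}\quad\text{and}\quad|w_n+q_n-c(v_n+y_n)|<2^{-j}.$$
This condition can be checked at the beginning of stage $n$. The *windows* of $e$ are the intervals $I_j:=[s_j,s_{j+1})$. Call $e$ *valid* if all $s_j$ exist. In that case, for $j\ge1$,
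$$w(I_j)\le c\min\{u(I_j),v(I_j)\}+c\,y(I_j)+2^{2-j},\tag{$*$}$$
and $(w_n)_n$ converges to some $w$. Every common lower bound of $u+y$ and $v+y$ arises in this way from a valid candidate.

*Colours.* The index $i=\langle\langle e,k\rangle,m\rangle$ keeps one colour throughout each window of $e$. It holds at most one *credit*, which is a positive amount stemming from an earlier window and having the colour of that window. Initially it holds none.

- At the beginning of window $j$, a credit from window $l$ *expires* if $h_k(j)>l$. If a credit remains, the window gets the opposite colour. Otherwise it gets the colour $u$.
- At the end of window $j$, the intake $D_j:=\sum_{n\in I_j}\theta_i(n)d_n$ is *matched* against the credit. That is, their minimum is deducted from both and added to a total $t_i$. An exhausted credit is deleted. If some of the intake is left, it becomes the new credit.

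Put $t_{e,k}:=\sum_m t_{\langle\langle e,k\rangle,m\rangle}$. This number is left-computable.

Suppose $e$ is valid and $h_k$ is unbounded. Let $M_j$ be the part of $D_j$ that is matched, at once or later. Since every credit is eventually exhausted or expires, $M_j$ is computable from $i$ and $j$. Every matched amount is taken once from a window of colour $u$ and once from a window of colour $v$. Summing over the windows of one colour and over $m$, we get from Lemma 6 that
$$t_{e,k}\preceq u\quad\text{and}\quad t_{e,k}\preceq v.$$

*The allocation.* Let $R(\theta,\langle e,k\rangle)$ be the conjunction of the following statements:

- $e$ is valid and $h_k$ is unbounded;
- $x\le_S E$, where $E$ is the echo of $(x_{s_j})_j$ under $h_k$;
- $t_{e,k}\le_S w+y$.

This is a $\Sigma^0_3$ predicate. Choose $\theta$ by Corollary 9. Assume for a contradiction that $R(\theta,\langle e,k\rangle)$ holds and that $i=\langle\langle e,k\rangle,m\rangle$ prevails.

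The numbers $S_j:=x(I_j)-D_j$ are negligible. The entire intake of $i$ in a window goes to one side, so $\min\{u(I_j),v(I_j)\}\le S_j$. By $(*)$ we obtain $w\le_S y$.

Call $j$ *lost* if $M_j<D_j$, that is, if a credit from window $j$ expires. If $l<j$ are both lost, then the credit from $l$ expired no later than the beginning of window $j$. Hence $h_k(j)>l$. It follows that the intervals $[h_k(j),j)$ for lost $j$ are pairwise disjoint and contain no lost index. Their union is a computable set.

If $j$ is not lost, the $j$-th term of $E$ is at most $x(I_j)=M_j+S_j$. If $j$ is lost, it is at most the sum of $M_l+S_l$ over $l\in[h_k(j),j)$. Consequently
$$E\preceq2\sum_l(M_l+S_l)=4t_i+2\sum_lS_l.$$
Altogether $x\le_S E\le_S t_{e,k}\le_S w+y\le_S y$, which is a contradiction. So $R(\theta,j)$ is false for all $j$.

Finally, suppose $w$ is an infimum of $u+y$ and $v+y$, and let $e$ be a valid candidate for $w$. As $x$ is diffuse, there is an unbounded $h_k$ for which the echo of $(x_{s_j})_j$ bounds $x$. Since $t_{e,k}$ is a lower bound of $u$ and $v$, we have $t_{e,k}\le_S w$. So $R(\theta,\langle e,k\rangle)$ holds, a contradiction. ∎

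This completes the proof of Theorem 13. With Proposition 12 we obtain the following consequence, which applies in particular to all non-random non-speedable numbers.

**Corollary 17.** If $x$ is neither random nor superspeedable, then no interval $[y,x]$ with $y<_S x$ is a lattice. ∎

On the other hand, lattice intervals can be written down explicitly.

**Proposition 18.** Let $A$ be a non-computable c.e. set, and let
$$y:=\sum_{m\in A}2^{-m^2-m},\qquad z:=\sum_{m\in A}2^{-m^2}.$$
Then $y<_S z$, and $[y,z]$ is a lattice.

*Proof.* Clearly $y\preceq z$. For every $c$ we have $cy\preceq z/2$. So $z\le_S y$ would give $z\preceq z/2$. Then $z$, and hence $A$, would be computable.

Enumerate $A$ without repetition as $m_0,m_1,\dots$, and approximate $z$ with steps $d_n=2^{-m_n^2}$. Let $h$ be a horizon. If some $l\in[h(n),n)$ has $m_l<m_n$, charge the $n$-th term of $E_h$ to the least such $l$. Otherwise the term is at most $\sum_{m>m_n}2^{-m^2}$, and we charge it to $n$.

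Only terms with $h(n)\le l$ are charged to $l$, so the total charge of $l$ is a computable rational. It is at most $2\sum_{m>m_l}2^{-m^2}\le2\cdot2^{-m_l^2-m_l}$. Thus $E_h\preceq2y$, and Lemma 14 applies. ∎

We are ready for the first main result.

**Theorem 19.** A left-computable number $x$ is nearly computable if and only if there are no $y<_S z\le_S x$ such that $[y,z]$ is a lattice. In particular, near computability is first-order definable in $(\mathcal S,\le)$ without parameters.

*Proof.* Let $x$ be nearly computable and $z\le_S x$, say $z+p=cx$ with $p$ left-computable. Any approximations of $z$ and $p$ add up to an approximation of $cx$. So $z$ is nearly computable. By Fact 5 and Proposition 12, $z$ is non-random and diffuse. By Theorem 13, no interval $[y,z]$ with $y<_S z$ is a lattice.

Conversely, let $x$ have an approximation whose steps do not converge computably to $0$. We may assume that all steps are below $1$. Whenever $d_n$ is the $(j+1)$-th step lying in $[2^{-k},2^{-k+1})$, enumerate $m=\langle k,j\rangle$ into a set $A$. Here we use Cantor's pairing function, so $m\ge k$ and $2^{-m^2}\le d_n$. Thus $\sum_{m\in A}2^{-m^2}\preceq x$.

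If $A$ were computable, we could count the steps in each interval $[2^{-k},2^{-k+1})$, find all of them, and so compute a modulus of convergence. Hence $A$ is not computable, and Proposition 18 provides a lattice interval below $x$. ∎

## 5. Embeddings without cupping

We turn to the two-quantifier theory. To refute a sentence $\forall\bar x\,\exists\bar y\,\varphi$, we need tuples with as few extensions as possible. They should have no unnecessary common lower bounds, and smaller elements should never help to join up to larger ones. The next theorem supplies such tuples.

For a finite partial order $P$ and numbers $(p_T)_{T\in P}$, write $p(U):=\sum_{T\in U}p_T$ for $U\subseteq P$. Let ${\downarrow}T:=\{T'\in P:T'\le T\}$.

**Theorem 20.** For every finite partial order $P$ there are non-computable left-computable numbers $(p_T)_{T\in P}$ with the following properties.

1. If $U_0,U_1\subseteq P$ are closed upwards, then $p(U_0\cap U_1)$ is the infimum of $p(U_0)$ and $p(U_1)$.
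2. If $T'<T$, $d$ is left-computable and $p_{T'}\le_S d+p(P\setminus{\downarrow}T')$, then $p_T\le_S d$.
3. $p(P)$ is not random.

Properties (1) and (2) pull in opposite directions. For (2), every jump of $p_T$ must be followed by a proportional jump of $p_{T'}$. This jump must come so late that a given reduction can only pay for it with $d$. For (1), jumps of incomparable types must be kept apart in time.

We let each strategy on a tree schedule its own follow-up jumps. A strategy hands control to lower priority only after its queue is empty. From its point of view, time then falls into well separated episodes. Each consists of one jump and a bounded cascade of jumps of smaller types.

*Proof.* It suffices to achieve non-computability, (1) and (2). For (3), add an isolated point $*$ to $P$. Then $p(P)$ and the non-computable $p_*$ have infimum $0$, so $p(P)$ is not random. We may assume that $P$ is non-empty.

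The strategies are the binary strings. We say that $\sigma$ is *left of* $\tau$, and $\tau$ *right of* $\sigma$, if $\rho0\sqsubseteq\sigma$ and $\rho1\sqsubseteq\tau$ for some $\rho$. Let $\nu(\sigma)$ be the position of $\sigma$ in the length-lexicographic order, starting from $0$. Each strategy $\sigma$ has a first-in first-out queue of *jobs*, initially empty. To *initialize* $\sigma$ is to empty its queue. Its *weight* is
$$\varepsilon_\sigma:=\frac{2^{-\nu(\sigma)-r}}{4|P|},$$
where $r$ is the last stage at which it was initialized, or $0$ if there is none.

Jobs and jumps have a *type* in $P$, an *amount*, and a *label*, which is a strategy. All approximations $p_T[n]$ start at $0$. Making a jump of type $T$, amount $\delta$ and label $\lambda$ at stage $n$ has two effects.

- The amount $\delta$ is added to $p_T$.
- For every $T'<T$ and every $\sigma$ with $|\sigma|\le n$ that is comparable with $\lambda$ under $\sqsubseteq$, a job is appended to the queue of $\sigma$. It has type $T'$ and amount $\varepsilon_\sigma\delta$. Its label is the longer of $\sigma$ and $\lambda$.

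Jumps that execute these jobs are *children* of the original jump, and *descendants* are defined accordingly.

Assign to the lengths, computably and surjectively, pairs consisting of a type $T$ and a sequence $(r_n)_n$ from our list. Stage $n$ begins by visiting the empty string. A visited strategy $\sigma$, whose length is assigned $T$ and $(r_n)_n$, follows the first applicable rule.

1. If $|\sigma|=n$, the stage ends.
2. If its queue is not empty, $\sigma$ removes the oldest job and makes the jump with the same type, amount and label. The stage ends.
3. If $\sigma$ has not used this rule since its last initialization and $-r_n<p_T[n]+\varepsilon_\sigma$, it makes a *spontaneous* jump of type $T$, amount $\varepsilon_\sigma$ and label $\sigma$. The stage ends.
4. Let $r<n$ be the last stage at which $\sigma0$ was visited or a jump with a label extending $\sigma0$ was made, or $0$ if there is none. If $\varphi_{|\sigma|}(r)$ converges within $n$ steps to a value at most $n$, then $\sigma0$ is visited next. Otherwise $\sigma1$ is.

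At the end of the stage, all strategies right of the last visited one are initialized. Here and below, a string counts as an extension and a prefix of itself.

We proceed with the verification. Note that a jump is always made by a prefix of its label, and that the label of a child extends that of its parent.

Types decrease from parent to child, so every jump has finitely many descendants. The children of a jump of amount $\delta$ total at most $\delta/2$, so its proper descendants total at most $\delta$. The spontaneous jumps total at most $1$. Thus all $p_T$ are left-computable.

**Lemma 21.** There is an infinite path such that each $\alpha$ on it is visited infinitely often, and only finitely many stages visit a strategy left of $\alpha$. Each such $\alpha$ uses rule 4 infinitely often. If $\varphi_{|\alpha|}$ is total, then $\alpha0$ is on the path.

*Proof.* Let $\alpha$ have the first two properties. All its prefixes are initialized only finitely often, so they make only finitely many spontaneous jumps.

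Suppose $\alpha$ uses rule 4 only finitely often. From some stage on, no proper extension of $\alpha$ is visited. Every later jump whose label is comparable with $\alpha$ is then made by a prefix of $\alpha$. It therefore descends from one of finitely many existing jobs or spontaneous jumps. So there are only finitely many such jumps. But $\alpha$ uses rule 2 infinitely often, a contradiction. Hence the path can be continued.

Suppose $\varphi_{|\alpha|}$ is total and $\alpha0$ is visited only finitely often. In the same way, only finitely many jumps have a label extending $\alpha0$. The number $r$ in rule 4 is then eventually constant, and $\alpha0$ is visited again, a contradiction. ∎

We call this path the *true path*. Consider a strategy on it after its last initialization, with assigned pair $T$ and $(r_n)_n$. If it uses rule 3, then $p_T>-\lim_n r_n$. If it does not, then $-\lim_n r_n\ge p_T+\varepsilon_\sigma$. So $-p_T$ is not left-computable, and $p_T$ is not computable.

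**Lemma 22.** For every grid $s$ there are a strategy $\alpha$ on the true path and a grid coarser than $s$, with blocks $I_j$, such that the following holds. Call a jump *main* if its label extends $\alpha$.

1. The jumps that are not main have a computable total amount.
2. Each $I_j$ contains exactly one stage at which $\alpha$ is visited. The jump made at that stage, if there is one, is main; call it the *root* of $I_j$. All other main jumps in $I_j$ descend from the root.

*Proof.* Let $\varphi_e(r)$ be the least value of $s$ above $r$. Let $\beta$ be the strategy of length $e$ on the true path, and let $\alpha:=\beta0$. Let $n_0<n_1<\dots$ be the stages at which $\alpha$ is visited. At the beginning of each of them, the queues of all prefixes of $\beta$ are empty.

(1) A label that does not extend $\alpha$ is a prefix of $\beta$, left of $\alpha$, or right of $\alpha$. Jumps with labels of the first kind are, or descend from, spontaneous jumps of prefixes of $\beta$. Those of the second kind are, or descend from, jumps made by strategies left of $\alpha$. So there are only finitely many jumps of these two kinds.

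Let $n_j$ be later than all of them. At the end of stage $n_j$, no queue contains a job with a label right of $\alpha$. If a jump has a label right of $\alpha$ and its parent does not, then the label of the parent is a prefix of $\beta$. Hence every later jump with a label right of $\alpha$ is, or descends from, a spontaneous jump made after stage $n_j$ by a strategy right of $\alpha$. All these strategies are initialized at stage $n_j$. So these jumps total at most $2^{1-n_j}$, and (1) follows.

(2) A main jump strictly between $n_j$ and $n_{j+1}$ is made by a prefix of $\beta$. Its job was created at stage $n_j$ or later, by a parent with the same label. By induction it descends from the jump made at stage $n_j$.

Let $r_j\in[n_j,n_{j+1})$ be the number $r$ that $\beta$ uses in rule 4 at stage $n_{j+1}$. Then $g(j):=\varphi_e(r_j)$ satisfies $r_j<g(j)\le n_{j+1}$, and no main jump is made strictly between $r_j$ and $n_{j+1}$. The grid $g$ is as required. ∎

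In the situation of Lemma 22, let $S_j$ be the total amount of the jumps in $I_j$ that are not main. The sequence $(S_j)_j$ is negligible. Let $\delta_j$ be the amount of the root of $I_j$, with $\delta_j:=0$ if there is no root. The main jumps in $I_j$ total at most $2\delta_j$, and their types are at most the type of the root.

*Proof of (1).* Let $w\preceq c\,p(U_0)$ and $w\preceq c\,p(U_1)$. By Lemmas 6 and 22 we get blocks $I_j$ as above and a negligible $(\varepsilon_j)_j$ with
$$w(I_j)\le c\,p(U_i)(I_j)+\varepsilon_j\qquad(i=0,1).$$
Suppose there is no root, or its type is outside some $U_i$. As $U_i$ is closed upwards, we then have $p(U_i)(I_j)\le S_j$. Otherwise $\delta_j\le p(U_0\cap U_1)(I_j)$. In both cases
$$w(I_j)\le2c\,p(U_0\cap U_1)(I_j)+cS_j+\varepsilon_j.$$
Thus $w\le_S p(U_0\cap U_1)$.

*Proof of (2).* Put $q:=p(P\setminus{\downarrow}T')$, and let $p_{T'}\preceq c(d+q)$. Again we get $\alpha$, blocks $I_j$ and a negligible $(\varepsilon_j)_j$ with
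$$p_{T'}(I_j)\le c\,d(I_j)+c\,q(I_j)+\varepsilon_j.$$
If the root of $I_j$ has type $T'$, then $q(I_j)\le S_j$, and so $\delta_j\le c\,d(I_j)+cS_j+\varepsilon_j$. Almost all jumps made by $\alpha$ are roots. So the total amount $J$ of the jumps of type $T'$ made by $\alpha$ satisfies $J\preceq cd$.

Let $\varepsilon$ be the final weight of $\alpha$. Almost every main jump of type $T$, of amount $\delta$ say, puts a job of type $T'$ and amount $\varepsilon\delta$ into the queue of $\alpha$. By Lemma 21 this job is eventually executed. The remaining jumps of type $T$ have a computable total. Hence $\varepsilon p_T\preceq J\preceq cd$.

This completes the proof of Theorem 20. ∎

## 6. The two-quantifier theory

We describe a tuple of degrees by a finite combinatorial object. Write $[n]:=\{1,\dots,n\}$. For a tuple $\bar c=(c_1,\dots,c_N)$ and $X\subseteq[N]$, let $c_X:=\bigvee_{i\in X}c_i$, with $c_\emptyset:=0$.

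**Definition 23.** A set $T\subseteq[N]$ is a *type* of $\bar c$ if there is a degree $w$, called a *witness*, with $w\le c_i$ for all $i\in T$ and $w\not\le c_{[N]\setminus T}$. Let $F(\bar c)$ be the set of types of $\bar c$. A *pattern* on $[N]$ is a family of subsets of $[N]$ that has a least member under inclusion.

**Lemma 24.**

1. Let $X,Y\subseteq[N]$ be disjoint. If $w\le c_i$ for all $i\in X$ and $w\not\le c_Y$, then some type contains $X$ and is disjoint from $Y$.
2. $F(\bar c)$ is a pattern with least member $\{i:c_i=1\}$.
3. $c_X\le c_Y$ if and only if every type that meets $X$ meets $Y$. Also, $c_Y=1$ if and only if every type meets $Y$.

*Proof.* For (1), let $j\notin X\cup Y$. If $w\not\le c_Y\vee c_j$, add $j$ to $Y$. Otherwise $w=w_0\vee w_1$ with $w_0\le c_Y$ and $w_1\le c_j$. Then $w_1\not\le c_Y$, and we replace $w$ by $w_1$ and add $j$ to $X$. Repeat until $X\cup Y=[N]$.

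For (2), the set $\{i:c_i=1\}$ has the witness $1$ by Fact 4, and every type must contain it. Statement (3) follows from (1) and the definition of a type. ∎

The conditions in (3) assign a truth value to every quantifier-free formula of the language $(\le,\vee,0,1)$ in every pattern. In this sense a pattern may *satisfy* a formula, and $\bar c$ satisfies the same quantifier-free formulas as $F(\bar c)$.

**Definition 25.** A pattern $G$ on $[n+m]$ *lifts* a pattern $F$ on $[n]$ if the following two conditions hold.

1. $F=\{Q\cap[n]:Q\in G\}$.
2. Whenever $Q\in G$, $T\in F$ and $T\subseteq Q$, there is a $Q'\in G$ with $Q'\subseteq Q$ and $Q'\cap[n]=T$.

By Lemma 24(1), the first condition always holds for $F(\bar a)$ and $F(\bar a,\bar b)$. The second one distinguishes the extensions that exist over every tuple with pattern $F$.

**Proposition 26.** If $G$ lifts $F(\bar a)$, then there is a tuple $\bar b$ such that $(\bar a,\bar b)$ satisfies the same quantifier-free formulas as $G$.

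*Proof.* Let $F:=F(\bar a)$ and $N:=n+m$. Let $T_0$ and $Q_0$ be the least members of $F$ and $G$, so that $Q_0\cap[n]=T_0$.

We first choose non-random witnesses $p_T$ for all $T\in F$ such that
$$a_i=\bigvee_{T\ni i}p_T\qquad\text{for all }i\notin T_0.\tag{$**$}$$
For $T\ne T_0$ every witness is non-random. For $T_0$ a non-random witness exists by density.

To obtain $(**)$, consider a degree $w$ lying below all $a_j$ with $j\in X$, where $X\subseteq[n]$. If $X\notin F$, then $w\le a_{[n]\setminus X}$. By distributivity, $w$ is then a join of degrees each of which lies below one further $a_j$. Start with $w=a_i$ and $X=T_0\cup\{i\}$, and iterate. This writes $a_i$ as a finite join of degrees, each of which lies below all $a_j$ with $j\in T$, for some $T\in F$ containing $i$. We join each of these degrees to the corresponding $p_T$.

Since $G$ lifts $F$, we can choose for each $Q\in G$ a map $f_Q\colon F\to G$ such that

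- $f_Q(T)\cap[n]=T$ for all $T\in F$;
- $f_Q(Q\cap[n])=Q$;
- $f_Q(T)\subseteq Q$ whenever $T\subseteq Q$.

Fix approximations of the $p_T$. Their sum approximates a non-random number. Let $j\mapsto Q(j)$ be a computable surjection from $\mathbb N$ onto $G$.

An allocation $\theta$ determines left-computable numbers $r_Q$ for $Q\in G$, as follows. For each $T\in F$ and each index $i=\langle j,m'\rangle$, the fraction $\theta_i(k)$ of the $k$-th step of $p_T$ is added to $r_{f_{Q(j)}(T)}$. Thus the $r_Q$ with $Q\cap[n]=T$ add up to $p_T$, apart from a rational constant. Put
$$c_l:=1\quad\text{for }l\in Q_0,\qquad c_l:=\bigvee_{Q\ni l}r_Q\quad\text{for }l\notin Q_0.$$
By $(**)$ we have $c_l=a_l$ for $l\le n$. By Fact 4, $c_Y=1$ if and only if $Y$ meets $Q_0$. Moreover, if every member of $G$ that meets $X$ also meets $Y$, then $c_X\le c_Y$.

It remains to ensure that $c_l\not\le c_{[N]\setminus Q}$ whenever $l\in Q\in G$. Let $R(\theta,j)$ say that this fails for $Q(j)$ and some $l\in Q(j)$. Choose $\theta$ by Corollary 9.

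Suppose $R(\theta,j)$ holds and $\langle j,m'\rangle$ prevails. Write $Q:=Q(j)$ and $T:=Q\cap[n]$. Then $r_{f_Q(T')}\equiv_S p_{T'}$ for all $T'\in F$, and all other $r_{Q'}$ are computable. In particular $p_T\le c_l$ for all $l\in Q$.

On the other hand, $c_{[N]\setminus Q}$ is the join of those $p_{T'}$ with $f_Q(T')\not\subseteq Q$. Each such $T'$ is not contained in $T$, so $p_{T'}\le a_{[n]\setminus T}$. Now $R(\theta,j)$ yields $p_T\le a_{[n]\setminus T}$. This contradicts the fact that $p_T$ is a witness for $T$.

So $R(\theta,j)$ is false for all $j$, and $\bar b:=(c_{n+1},\dots,c_N)$ is as required. ∎

**Proposition 27.** For every pattern $F$ on $[n]$ there is a tuple $\bar a$ with $F(\bar a)=F$ such that $F(\bar a,\bar b)$ lifts $F$ for every tuple $\bar b$.

*Proof.* Let $T_0$ be the least member of $F$. Apply Theorem 20 to $P:=F\setminus\{T_0\}$, ordered by inclusion. Put $a_i:=1$ for $i\in T_0$, and $a_i:=p(\{T\in P:i\in T\})$ otherwise. By Theorem 20(3), $T_0$ is the least type of $\bar a$. For $T\in P$ we have
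$$a_{[n]\setminus T}=p(P\setminus{\downarrow}T).$$

Each $T\in P$ is a type with witness $p_T$. Indeed, suppose $p_T\le p(P\setminus{\downarrow}T)$. If $T$ is maximal, then $p_T$ is computable by Theorem 20(1). If $T<T^*$, then $p_{T^*}$ is computable by Theorem 20(2) with $d=0$. Both are impossible.

Next let $T\supsetneq T_0$ be any subset of $[n]$, and let $w\le a_i$ for all $i\in T$. By Theorem 20(1) we have $w\le p(\{T^*\in P:T^*\supseteq T\})$. Hence
$$w\le p_T\vee a_{[n]\setminus T}\quad\text{if }T\in P,\qquad w\le a_{[n]\setminus T}\quad\text{if }T\notin P.\tag{$\dagger$}$$
The second case shows that $F(\bar a)=F$.

Let $\bar c=(\bar a,\bar b)$ have length $N$. Let $Q\in F(\bar c)$ and $T:=Q\cap[n]$, and let $T'\in F$ with $T'\subseteq T$. We need a type $Q'\subseteq Q$ with $Q'\cap[n]=T'$. If $T'=T$, take $Q$. If $T'=T_0$, take the least type of $\bar c$.

Otherwise $T'<T$ in $P$. Put $d:=c_{[N]\setminus Q}$, so that $d\ge a_{[n]\setminus T}$. A witness for $Q$ is not below $d$, and so $(\dagger)$ gives $p_T\not\le d$. By Theorem 20(2), $p_{T'}\not\le d\vee a_{[n]\setminus T'}$. Apply Lemma 24(1) with $w=p_{T'}$, $X=T'$ and $Y=([N]\setminus Q)\cup([n]\setminus T')$. This yields $Q'$. ∎

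We have arrived at the second main result.

**Theorem 28.** Let $\varphi$ be a quantifier-free formula of the language $(\le,\vee,0,1)$. The sentence
$$\forall x_1\dots\forall x_n\;\exists y_1\dots\exists y_m\;\varphi$$
holds in $\mathcal S$ if and only if every pattern on $[n]$ is lifted by a pattern on $[n+m]$ that satisfies $\varphi$. In particular, the $\forall\exists$-theory of $(\mathcal S,\le,\vee,0,1)$ is decidable.

*Proof.* The condition is sufficient by Lemma 24(2) and Proposition 26. It is necessary by Proposition 27 and Lemma 24(3). It involves only finitely many finite objects. ∎

The two main results complement each other: near computability is definable, but not with a single block of quantifiers.

**Corollary 29.** All degrees strictly between $0$ and $1$ satisfy the same existential formulas of the language $(\le,\vee,0,1)$. Hence near computability is definable neither by an existential nor by a universal formula.

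*Proof.* Every such degree $a$ has the pattern $\{\emptyset,\{1\}\}$. For this pattern, condition (2) of Definition 25 follows from condition (1) and the existence of a least member. So every $F(a,\bar b)$ is a lift, and Proposition 26 transfers it to any other intermediate degree.

By [7, 11] and Fact 5, some intermediate degree is nearly computable. The number $z$ of Proposition 18 has intermediate degree and, by Theorem 19, is not nearly computable. ∎

Corollary 17 gives an order-theoretic property that all non-random non-speedable numbers share. It does not characterize them: by Proposition 12 it also holds for the speedable nearly computable numbers constructed in [11]. We therefore close with what remains of the question of Merkle and Titov.

**Open Question 30.** Is speedability first-order definable in $\mathcal S$? Is it at least preserved by all automorphisms of $\mathcal S$?

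## References

[1] K. Ambos-Spies, P. A. Fejer, S. Lempp, M. Lerman. Decidability of the two-quantifier theory of the recursively enumerable weak truth-table degrees and other distributive upper semi-lattices. *J. Symbolic Logic* 61, 1996.

[2] C. S. Calude, P. Hertling, B. Khoussainov, Y. Wang. Recursively enumerable reals and Chaitin Ω numbers. *Theoret. Comput. Sci.* 255, 2001.

[3] R. Downey, N. Greenberg, R. Weber. Totally ω-computably enumerable degrees and bounding critical triples. *J. Math. Log.* 7, 2007.

[4] R. Downey, D. Hirschfeldt. *Algorithmic Randomness and Complexity*. Springer, 2010.

[5] R. Downey, D. Hirschfeldt, G. LaForte. Undecidability of the structure of the Solovay degrees of c.e. reals. *J. Comput. System Sci.* 73, 2007.

[6] R. Downey, D. Hirschfeldt, A. Nies. Randomness, computability, and density. *SIAM J. Comput.* 31, 2002.

[7] R. Downey, G. LaForte. Presentations of computably enumerable reals. *Theoret. Comput. Sci.* 284, 2002.

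[8] P. Fischer. Pairs without infimum in the recursively enumerable weak truth table degrees. *J. Symbolic Logic* 51, 1986.

[9] P. Hertling, P. Janicki. Nearly computable real numbers. arXiv:2301.08124, 2023.

[10] P. Hertling, P. Janicki. Nearly computable numbers with additional properties. arXiv:2611.15254, 2026.

[11] R. Hölzl, P. Janicki. Benign approximations and non-speedability. arXiv:2303.11986, 2023.

[12] R. Hölzl, P. Janicki, W. Merkle, F. Stephan. Randomness versus superspeedability. *MFCS 2024*, LIPIcs 306; arXiv:2404.15811.

[13] C. G. Jockusch, T. A. Slaman. On the Σ₂-theory of the upper semilattice of Turing degrees. *J. Symbolic Logic* 58, 1993.

[14] A. Kučera, T. A. Slaman. Randomness and recursive enumerability. *SIAM J. Comput.* 31, 2001.

[15] R. E. Ladner, L. P. Sasso. The weak truth table degrees of recursively enumerable sets. *Ann. Math. Logic* 8, 1975.

[16] W. Merkle, I. Titov. Speedable left-c.e. numbers. *CSR 2020*, Springer.

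[17] F. Stephan, G. Wu. Presentations of K-trivial reals and Kolmogorov complexity. *CiE 2005*, Springer.
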